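\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[left=3cm,right=3cm,top=2.2cm,bottom=2.2cm]{geometry}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{propintro}[thmintro]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem*{recol}{Recollection}
\newtheorem*{conv}{Convention}

\DeclareMathOperator{\Q}{\mathsf{Qcoh}}
\DeclareMathOperator{\Mod}{\mathsf{Mod}}
\DeclareMathOperator{\Lex}{\mathsf{Lex}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
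\DeclareMathOperator{\HOM}{\underline{Hom}}
\DeclareMathOperator{\colim}{colim}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fp}{\mathrm{fp}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\IK}{\mathbb{K}}
\newcommand{\iso}{\xrightarrow{\,\sim\,}}

\title{Left exact functors and fiber products of schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Brandenburg's theorem that $\Q$ turns fiber products of quasi-compact quasi-separated schemes into bicategorical pushouts of cocomplete linear tensor categories. We view a quasi-coherent module on $X \times Y$ as a left exact functor $\Q_{\fp}(X)^{\op} \to \Q(Y)$. This description is local on $Y$, so that ordinary gluing of sheaves replaces the localization and gluing of tensor categories. One of the two factors may be an arbitrary scheme, and for products the proof extends to algebraic stacks.
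\end{abstract}

\maketitle

\section{Introduction}

Much of the geometry of a scheme $X$ can be read off from its tensor category $\Q(X)$ of quasi-coherent modules. For instance, morphisms into a quasi-compact quasi-separated (\emph{qcqs}) scheme correspond to cocontinuous tensor functors \cite{BC14}, and many universal properties of schemes have counterparts among all cocomplete tensor categories \cite{Bra14}.

This paper concerns the universal property of the fiber product. Two morphisms $X \to S \leftarrow Y$ give a square of pullback functors
\[\begin{tikzcd}[row sep=5ex, column sep=4ex]
\Q(S) \ar{d} \ar{r} & \Q(X) \ar{d} \\ \Q(Y) \ar{r} & \Q(X \times_S Y)
\end{tikzcd}\]
with a canonical isomorphism between the two composites, and one asks whether it is a bicategorical pushout.

The answer is positive for $X$ quasi-projective over $S$ by Brandenburg \cite{Bra14}, and for quasi-compact semi-separated stacks with the resolution property by Sch\"appi \cite{Sch14,Sch18}. Products of projective schemes are also treated in \cite{LRS18}, and a derived analog is due to Ben-Zvi, Francis and Nadler \cite{BFN10}. The case of arbitrary qcqs schemes is the main theorem of Brandenburg's paper \cite{Bra20a}. Later Stefanich \cite{Ste23} deduced a tensor product formula for quasi-compact stacks with quasi-affine diagonal from an affineness theorem for sheaves of categories. For the abelian categories $\Q$ his formula requires the base to have affine diagonal, so it covers products of qcqs schemes, but not all of their fiber products.

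We give a direct proof of Brandenburg's theorem, in a form which needs no assumption on~$Y$.

\begin{thmintro}\label{intro-main}
Let $\IK$ be a commutative ring and let $X \to S \leftarrow Y$ be morphisms of $\IK$-schemes, where $X$ and $S$ are qcqs. In the $2$-category of cocomplete $\IK$-linear tensor categories and cocontinuous $\IK$-linear tensor functors, the square above is a bicategorical pushout.
\end{thmintro}

The proofs in \cite{Bra20a} transport an open cover of $X$ to an abstract tensor category. To this end that paper develops a theory of idals, proves a non-noetherian version of Deligne's formula, constructs localizations of tensor categories and proves a gluing theorem for them. An induction over open covers then concludes, using either the existence of bicategorical coproducts \cite{Bra20b} or a local description of tensor functors. We replace all of these steps by the following statement, in which $\Q_{\fp}(X)$ is the category of modules of finite presentation and $\Lex$ stands for left exact linear functors.

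\begin{propintro}\label{intro-lex}
Let $X,Y$ be $\IK$-schemes with $X$ qcqs, and let $p,q$ be the projections of $X \times_\IK Y$. Then $P \mapsto q_* \HOM(p^*(-),P)$ is an equivalence
\[\Q(X \times_\IK Y) \iso \Lex\bigl(\Q_{\fp}(X)^{\op},\Q(Y)\bigr).\]
\end{propintro}

Its proof takes a few lines. Left exactness is a local condition on $Y$, so we may assume $Y = \Spec(\Lambda)$, and then both sides consist of the objects of $\Q(X)$ with an action of $\Lambda$. The case $S = \Spec(\IK)$ of Theorem~\ref{intro-main} follows by the Yoneda Lemma. We even get a formula for the tensor functor induced by $F : \Q(X) \to \C$ and $G : \Q(Y) \to \C$, namely the coend
\[P \longmapsto \int^{A \in \Q_{\fp}(X)} F(A) \otimes G\bigl(q_* \HOM(p^* A,P)\bigr).\]

Since this argument never decomposes $X$, it also applies to stacks. Together with a theorem of Rydh \cite{Ryd23} it proves the conjecture made in \cite[Remark 6.11]{Bra20a}.

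\begin{thmintro}\label{intro-stacks}
Let $X,Y$ be algebraic stacks over $\IK$ with $X$ qcqs. Then $\Q(X \times_\IK Y)$ is a bicategorical coproduct of the cocomplete $\IK$-linear tensor categories $\Q(X)$ and $\Q(Y)$.
\end{thmintro}

Several ideas used here are known. The right hand side of Proposition~\ref{intro-lex} is a standard model for the tensor product of locally presentable categories; compare \cite[Section 6.5]{Kel82} and \cite[Proposition 4.8.1.17]{Lur17}. That such tensor products give coproducts of tensor categories is shown in \cite[Section 5]{Sch14} and \cite{Bra20b}. Reduction to an affine second factor is familiar in the derived setting, where it rests on dualizability \cite[Corollary 4.2.3]{DG13}, and it also appears in Eilenberg--Watts theorems \cite[Section 2]{Nym10}. Our contribution is the observation that the model by left exact functors makes this reduction immediate for every qcqs $X$. We pass from products to fiber products through the diagonal of $S$, as do \cite[Section 4]{Sch18} and \cite[Section 6]{Bra20a}. For this we need two lemmas on immersions which go back to Brandenburg and Chirvasitu \cite{BC14}. We prove whatever we use of these results, so that the proof of Theorem~\ref{intro-main} depends only on the standard facts recalled in Section~\ref{sec:lex}.

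Section~\ref{sec:lex} contains the proof of Proposition~\ref{intro-lex}, and Section~\ref{sec:prod} derives the case of products. Section~\ref{sec:imm} contains the lemmas on immersions. Theorem~\ref{intro-main} is proved in Section~\ref{sec:fiber}, and Theorem~\ref{intro-stacks} in Section~\ref{sec:stacks}.

\tableofcontents

\section{Left exact functors}
\label{sec:lex}

\begin{conv}
We fix a commutative ring $\IK$. Schemes and their products are taken over $\IK$, and \emph{linear} means $\IK$-linear. Linear categories have small Hom-sets. We tacitly replace $\Q_{\fp}(X)$ by an equivalent small category. If $\D$ is a linear abelian category, $\Lex(\Q_{\fp}(X)^{\op},\D)$ denotes the category of linear functors $\Q_{\fp}(X)^{\op} \to \D$ which send cokernels in $\Q_{\fp}(X)$ to kernels in $\D$.
\end{conv}

\begin{recol}
We use three standard facts about quasi-coherent modules.
\begin{enumerate}[label=(Q\arabic*),leftmargin=*,itemsep=0.3em]
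\item\label{Q1} If $X$ is a qcqs scheme, then $\Q(X)$ is the Ind-completion of $\Q_{\fp}(X)$ \cite[Section 6.9]{EGAI}. Hence, by \cite[Theorem 1.46]{AR94}, $M \mapsto \Hom(-,M)$ is an equivalence
\[\Q(X) \iso \Lex\bigl(\Q_{\fp}(X)^{\op},\Mod(\IK)\bigr).\]
(The reference uses set-valued functors preserving finite limits. These lift uniquely to linear functors with values in $\Mod(\IK)$.)
\item\label{Q2} The sheaf $\HOM(M,N)$ is quasi-coherent if $M$ is of finite presentation and $N$ is quasi-coherent. Direct images along qcqs morphisms preserve quasi-coherence \cite[Proposition 6.7.1]{EGAI}.
\item\label{Q3} For every scheme $Y$, $\Q(Y)$ is a Grothendieck category. For qcqs $Y$ this follows from \ref{Q1}, and in general it is due to Gabber \cite[Tag 077P]{Stacks}. Hence, every functor $\Q(Y)^{\op} \to \Set$ which sends colimits in $\Q(Y)$ to limits is representable \cite[Tag 07D7]{Stacks}.
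\end{enumerate}
\end{recol}

In this section and the next, $X$ is a qcqs scheme, $Y$ is any scheme, and $p : X \times Y \to X$ and $q : X \times Y \to Y$ are the projections. We write $\A \coloneqq \Q_{\fp}(X)$, and $A \boxtimes B \coloneqq p^* A \otimes q^* B$ for $A \in \Q(X)$ and $B \in \Q(Y)$.

\begin{defi}
For $P \in \Q(X \times Y)$ and $A \in \A$ let
\[\Phi(P)(A) \coloneqq q_* \HOM(p^* A,P).\]
\end{defi}

Since $q$ is qcqs, this $\O_Y$-module is quasi-coherent by \ref{Q2}. It is linear and left exact as a functor of $A \in \A^{\op}$. For $B \in \Q(Y)$ the usual adjunctions give a natural bijection
\begin{equation}\label{eq:adj}
\Hom\bigl(B,\Phi(P)(A)\bigr) \cong \Hom(A \boxtimes B,P).
\end{equation}

\begin{prop}\label{lex}
The functor $\Phi : \Q(X \times Y) \to \Lex(\A^{\op},\Q(Y))$ is an equivalence.
\end{prop}

\begin{proof}
First let $Y = \Spec(\Lambda)$. Then $p$ is affine, so $p_*$ identifies $\Q(X \times Y)$ with the category of objects $M \in \Q(X)$ with a $\Lambda$-action, i.e.\ with a homomorphism of $\IK$-algebras $\Lambda \to \End(M)$. Likewise, $\Lex(\A^{\op},\Mod(\Lambda))$ is the category of objects of $\Lex(\A^{\op},\Mod(\IK))$ with a $\Lambda$-action. The $\Lambda$-linear isomorphisms
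\[\Gamma\bigl(Y,\Phi(P)(A)\bigr) = \Hom(p^* A,P) \cong \Hom(A,p_* P)\]
show that $\Phi$ is the equivalence \ref{Q1}, applied to objects with a $\Lambda$-action.

In general, let $V$ run through the open subsets of $Y$. Both
\[V \mapsto \Q(X \times V) \qquad \text{and} \qquad V \mapsto \Lex(\A^{\op},\Q(V))\]
are stacks on the topological space $Y$. For the first, this is gluing of quasi-coherent modules. For the second, functors with values in quasi-coherent modules and their morphisms are glued objectwise, and both linearity and left exactness are local conditions. The functor $\Phi$ commutes with restriction to open subsets. It is therefore a morphism of stacks, and it is an equivalence over every affine $V$. Thus it induces isomorphisms of Hom-sheaves, so it is fully faithful over every $V$. Consequently, the preimages of an object over an affine open cover of $Y$ inherit a gluing datum, and $\Phi$ is essentially surjective.
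\end{proof}

\section{Products of schemes}
\label{sec:prod}

We first turn Proposition~\ref{lex} into a universal property of $\boxtimes$, and then add the tensor structures.

\begin{prop}\label{bilinear}
Let $\C$ be a cocomplete linear category. Then $H \mapsto H \circ \boxtimes$ is an equivalence from the category of cocontinuous linear functors $H : \Q(X \times Y) \to \C$ to the category of functors $T : \Q(X) \times \Q(Y) \to \C$ which are cocontinuous and linear in each variable.
\end{prop}

\begin{proof}
Given such a functor $T$ and objects $c \in \C$, $A \in \A$, there is by \ref{Q3} a module $T^c(A) \in \Q(Y)$ with
\begin{equation}\label{eq:Tc}
\Hom\bigl(B,T^c(A)\bigr) \cong \Hom\bigl(T(A,B),c\bigr)
\end{equation}
naturally in $B \in \Q(Y)$. Since $T(-,B)$ is linear and preserves cokernels, $c \mapsto T^c$ is a functor $\C \to \Lex(\A^{\op},\Q(Y))$. If $T'$ is a second such functor, then
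\begin{equation}\label{eq:yoneda}
\Hom(T,T') \cong \{\text{morphisms } {T'}^{c} \to T^c \text{ natural in } c\},
\end{equation}
compatibly with composition. Indeed, by the Yoneda Lemma in $B$ and in $c$, the right hand side consists of the morphisms between the restrictions of $T$ and $T'$ to $\A \times \Q(Y)$, and these extend uniquely by \ref{Q1}.

\emph{Full faithfulness.} By \ref{Q3} every $H$ has a right adjoint $R$. Comparing \eqref{eq:adj} and \eqref{eq:Tc} gives
\begin{equation}\label{eq:R}
(H \circ \boxtimes)^c \cong \Phi(Rc),
\end{equation}
naturally in $c$ and in $H$. If $H'$ has the right adjoint $R'$, then restriction along $\boxtimes$ is therefore the composite of the bijections
\[\Hom(H,H') \cong \Hom(R',R) \cong \Hom(\Phi R',\Phi R) \cong \Hom(H \circ \boxtimes,H' \circ \boxtimes)\]
given by adjunction, Proposition~\ref{lex} and \eqref{eq:yoneda}.

\emph{Essential surjectivity.} Given $T$, Proposition~\ref{lex} provides a functor $R : \C \to \Q(X \times Y)$ with $\Phi(Rc) \cong T^c$ naturally in $c$. Define a linear functor $H$ by the small coend
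\[H(P) \coloneqq \int^{A \in \A} T\bigl(A,\Phi(P)(A)\bigr).\]
By \eqref{eq:Tc} and Proposition~\ref{lex} we have
\[\Hom(H(P),c) \cong \int_{A \in \A} \Hom\bigl(\Phi(P)(A),T^c(A)\bigr) = \Hom(\Phi(P),T^c) \cong \Hom(P,Rc).\]
Thus $H$ is left adjoint to $R$, and hence cocontinuous. Now \eqref{eq:R} yields $(H \circ \boxtimes)^c \cong T^c$ naturally in $c$, so that $H \circ \boxtimes \cong T$ by \eqref{eq:yoneda}.
\end{proof}

\begin{cor}\label{multi}
Let $D,D' : \Q(X \times Y)^n \to \C$ be cocontinuous and linear in each variable. Then every morphism $D \circ \boxtimes^n \to D' \circ \boxtimes^n$ extends uniquely to a morphism $D \to D'$, and isomorphisms extend to isomorphisms.
\end{cor}

\begin{proof}
Apply the full faithfulness in Proposition~\ref{bilinear} to one variable at a time. At each step, naturality in the remaining variables follows from faithfulness. For the last claim, extend the inverse as well.
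\end{proof}

\begin{conv}
Tensor categories are symmetric monoidal, and tensor functors are strong symmetric monoidal. In a \emph{cocomplete linear tensor category} the tensor product is required to be cocontinuous and linear in each variable. From now on we fix such a category $\C$. For a scheme $Z$ we write $Z(\C)$ for the category of cocontinuous linear tensor functors $\Q(Z) \to \C$ and all (not necessarily invertible) monoidal natural transformations. A morphism $u : Z \to W$ induces a functor $Z(\C) \to W(\C)$, $E \mapsto E u^*$.
\end{conv}

In this notation, the assertion that $\Q(X \times Y)$ is a bicategorical coproduct reads as follows.

\begin{thm}\label{prod}
The functor $(X \times Y)(\C) \to X(\C) \times Y(\C)$, $H \mapsto (Hp^*,Hq^*)$, is an equivalence.
\end{thm}

\begin{proof}
We give $\Q(X) \times \Q(Y)$ the componentwise tensor product, so that $\boxtimes$ is a tensor functor.

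\emph{Essential surjectivity.} For $F \in X(\C)$ and $G \in Y(\C)$ consider the tensor functor $T(A,B) \coloneqq F(A) \otimes G(B)$. Proposition~\ref{bilinear} gives a cocontinuous linear functor $H$ with an isomorphism $H \circ \boxtimes \cong T$. Through it, the tensor structures of $T$ and $\boxtimes$ yield isomorphisms
\[\O_\C \iso H(\O_{X \times Y}), \qquad H(P) \otimes H(P') \iso H(P \otimes P')\]
for $P = A \boxtimes B$ and $P' = A' \boxtimes B'$, natural in $A,B,A',B'$; here $\O_\C$ is the unit object. By Corollary~\ref{multi} the second isomorphism extends to all $P,P'$. The unit, symmetry and associativity axioms for $H$ are equations between natural transformations in one, two and three variables. By Corollary~\ref{multi} they can be checked on objects of the form $A \boxtimes B$, where they are the axioms for $T$. Thus $H \in (X \times Y)(\C)$, and by construction $H \circ \boxtimes \cong T$ as tensor functors. Setting $B = \O_Y$, respectively $A = \O_X$, we obtain $Hp^* \cong F$ and $Hq^* \cong G$.

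\emph{Full faithfulness.} Let $H,H' \in (X \times Y)(\C)$, and let $\alpha : Hp^* \to H'p^*$ and $\beta : Hq^* \to H'q^*$ be monoidal. We identify $H(A \boxtimes B)$ with $Hp^*A \otimes Hq^*B$, and likewise for $H'$. A monoidal transformation $\theta : H \to H'$ inducing $(\alpha,\beta)$ has to satisfy
\[\theta_{A \boxtimes B} = \alpha_A \otimes \beta_B.\]
The right hand side is a monoidal transformation $H \circ \boxtimes \to H' \circ \boxtimes$. By Proposition~\ref{bilinear} it extends to a unique natural transformation $\theta$, which is monoidal by the uniqueness in Corollary~\ref{multi}. Setting $B = \O_Y$, respectively $A = \O_X$, shows that $\theta$ induces $(\alpha,\beta)$.
\end{proof}

\section{Immersions}
\label{sec:imm}

We say that a functor \emph{inverts} a morphism if it maps it to an isomorphism. The first lemma of this section is a case of \cite[Proposition 2.3.6]{BC14}. The second is a variant of \cite[Lemma 3.3.6]{BC14} with essentially the same proof; see also \cite[Section 5]{HR19}.

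\begin{lemma}\label{factor}
Let $i : Z \to W$ be a quasi-compact immersion. Then $Z(\C) \to W(\C)$ is fully faithful. Its essential image consists of those $H$ which invert every morphism inverted by $i^*$.
\end{lemma}

\begin{proof}
The right adjoint $i_*$ of $i^*$ is a lax tensor functor, the unit $\eta$ and the counit $\varepsilon$ are monoidal, and $\varepsilon$ is an isomorphism because $i$ is an immersion. It follows that $i^*$ inverts $\eta$ as well as the canonical morphisms
\[\O_W \to i_* \O_Z, \qquad i_* M \otimes i_* N \to i_*(M \otimes N), \qquad \colim_k i_* M_k \to i_* \colim_k M_k.\]
If $H$ is as in the statement, it inverts them too. Hence $Hi_* \in Z(\C)$, and $H\eta : H \to Hi_*i^*$ is an isomorphism. Conversely, for $E \in Z(\C)$ the functor $Ei^*$ is as in the statement, and $E\varepsilon : Ei^*i_* \to E$ is an isomorphism. So $H \mapsto Hi_*$ is quasi-inverse to $E \mapsto Ei^*$.
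\end{proof}

\begin{lemma}\label{open}
Let $W$ be a scheme and let $e : L \to \O_W$ be a morphism in $\Q(W)$ with $L$ of finite type. Let $V \subseteq W$ be the open subset where $e$ is surjective. If $H \in W(\C)$ inverts $e$, then it inverts every morphism $\varphi : M \to N$ in $\Q(W)$ which is an isomorphism on $V$.
\end{lemma}

\begin{proof}
First let $\varphi$ be the inclusion of a submodule. Let $I \subseteq \O_W$ be the image of $e$, and let $N_n \subseteq N$ consist of the local sections $s$ with $I^n s \subseteq M$. Since $I$ is of finite type, $N_n$ is quasi-coherent. On an affine open subset, every section of $N/M$ is killed by a power of each of finitely many generators of $I$, because $N/M$ vanishes on $V$. Thus $N$ is the union of the chain $M = N_0 \subseteq N_1 \subseteq \cdots$, and we have $IN_{n+1} \subseteq N_n$. As $H$ is cocontinuous, we may assume $IN \subseteq M$. Then there is a morphism $d$ which makes the following diagram commute.
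\[\begin{tikzcd}[row sep=6ex, column sep=8ex]
L \otimes M \ar{r}{L \otimes \varphi} \ar{d}[swap]{e \otimes M} & L \otimes N \ar{d}{e \otimes N} \ar{dl}[description]{d} \\
M \ar{r}[swap]{\varphi} & N
\end{tikzcd}\]
The tensor functor $H$ inverts both vertical arrows. Hence $H(d)$ has a left and a right inverse. So $H(d)$ is an isomorphism, and then so is $H(\varphi)$.

In general, let $K$ be the kernel of $\varphi$. By the first case, $H$ inverts $0 \to K$ and $M/K \to N$. Since $H(K) = 0$ and $H$ preserves cokernels, it also inverts $M \to M/K$.
\end{proof}

\section{Fiber products of schemes}
\label{sec:fiber}

\begin{recol}
Let $f : X \to S$ and $g : Y \to S$ be morphisms. The category $X(\C) \times_{S(\C)} Y(\C)$ has as objects the triples $(F,G,\sigma)$, where $F \in X(\C)$, $G \in Y(\C)$ and $\sigma : Ff^* \to Gg^*$ is an isomorphism in $S(\C)$. Its morphisms are the pairs $(\alpha,\beta) : (F,G) \to (F',G')$ with $\sigma' \circ \alpha f^* = \beta g^* \circ \sigma$. Since $\C$ is arbitrary, the following is Theorem~\ref{intro-main}, by the definition of a bicategorical pushout.
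\end{recol}

\begin{thm}\label{fiber}
If $X$ and $S$ are qcqs, then the canonical functor
\[(X \times_S Y)(\C) \to X(\C) \times_{S(\C)} Y(\C)\]
is an equivalence.
\end{thm}

\begin{proof}
Put $Z \coloneqq X \times_S Y$, $W \coloneqq X \times Y$ and $h \coloneqq f \times g$. In the cartesian square
\[\begin{tikzcd}[row sep=5ex, column sep=6ex]
Z \ar{r}{i} \ar{d} & W \ar{d}{h} \\ S \ar{r}[swap]{\Delta} & S \times S
\end{tikzcd}\]
both $\Delta$ and $i$ are quasi-compact immersions, since $S$ is quasi-separated.

\emph{Full faithfulness.} By Lemma~\ref{factor} and Theorem~\ref{prod} the composite
\begin{equation}\label{eq:comp}
Z(\C) \to W(\C) \iso X(\C) \times Y(\C)
\end{equation}
is fully faithful. In the special case $X = Y = S$ this shows that the diagonal functor $S(\C) \to S(\C) \times S(\C)$ is full, i.e.\ that any two parallel morphisms in $S(\C)$ are equal. So the condition on $(\alpha,\beta)$ above is automatic, and the forgetful functor
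\[X(\C) \times_{S(\C)} Y(\C) \to X(\C) \times Y(\C)\]
is fully faithful. Hence the functor in the theorem is fully faithful.

\emph{Essential surjectivity.} As the forgetful functor is fully faithful, it suffices to show that every pair $(F,G)$ with $E \coloneqq Ff^* \cong Gg^*$ lies in the essential image of \eqref{eq:comp}. Let $H \in W(\C)$ correspond to $(F,G)$. Under the equivalence $(S \times S)(\C) \simeq S(\C) \times S(\C)$ of Theorem~\ref{prod}, both $Hh^*$ and $E\Delta^*$ correspond to $(E,E)$ up to isomorphism. Therefore
\begin{equation}\label{eq:diag}
Hh^* \cong E\Delta^*.
\end{equation}

Choose a finite affine open cover $S = \bigcup_k S_k$. Then $\Delta$ is a closed immersion into the quasi-compact open subscheme $U \coloneqq \bigcup_k S_k \times S_k$ of $S \times S$. Its ideal is $J|_U$, where $J$ is the quasi-coherent ideal $\ker(\O_{S \times S} \to \Delta_* \O_S)$. There is also a quasi-coherent ideal $I \subseteq \O_{S \times S}$ of finite type whose zero set is the complement of $U$. Indeed, by \ref{Q1} the vanishing ideal of this complement is a directed union of quasi-coherent ideals of finite type, and one of them is the unit ideal on $U$ since $U$ is quasi-compact.

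The functor $\Delta^*$ inverts $I \to \O_{S \times S}$ and $\O_{S \times S} \to \O_{S \times S}/J$. By \eqref{eq:diag}, $H$ inverts their pullbacks
\[e : h^* I \to \O_W \qquad \text{and} \qquad \O_W \to Q \coloneqq h^*(\O_{S \times S}/J).\]
The morphism $e$ is surjective exactly on $V \coloneqq h^{-1}(U)$, and $Z$ is the closed subscheme of $V$ with structure sheaf $Q|_V$. Now let $\varphi$ be a morphism in $\Q(W)$ which is inverted by $i^*$. Then $Q \otimes \varphi$ is an isomorphism on $V$, so $H$ inverts it by Lemma~\ref{open}. Since $H(Q) \cong \O_\C$, it follows that $H$ inverts $\varphi$. By Lemma~\ref{factor}, $H$ comes from $Z(\C)$.
\end{proof}

\section{Products of algebraic stacks}
\label{sec:stacks}

The proof of Theorem~\ref{intro-main} is now complete. It remains to explain why Sections~\ref{sec:lex} and~\ref{sec:prod} also apply to stacks.

\begin{proof}[Proof of Theorem~\ref{intro-stacks}]
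By Rydh's theorem \cite[Corollary B]{Ryd23}, every quasi-coherent module on a qcqs algebraic stack $X$ is a directed colimit of modules of finite presentation, and these are the finitely presentable objects of $\Q(X)$. So \ref{Q1} holds for $X$. Fact \ref{Q3} holds for all algebraic stacks \cite[Tag 0781]{Stacks}.

For $A \in \A$ the functor $\HOM(p^* A,-)$ preserves quasi-coherence and commutes with flat base change in $Y$, because $A$ is of finite presentation. The same is true for $q_*$. To see this, choose smooth surjections $X_0 \to X$ and $X_1 \to X_0 \times_X X_0$ with $X_0,X_1$ affine schemes. Then $q_* P$ is the equalizer of two maps between the direct images of the modules $P|_{X_k \times Y}$ along the affine morphisms $X_k \times Y \to Y$, $k=0,1$. Hence $\Phi$ is defined, satisfies \eqref{eq:adj}, and commutes with flat base change in $Y$.

If $Y$ is a scheme, the proof of Proposition~\ref{lex} applies unchanged. In general, choose a smooth surjection $Y_0 \to Y$ from a scheme, and put $Y_1 \coloneqq Y_0 \times_Y Y_0$ and $Y_2 \coloneqq Y_1 \times_Y Y_0$. Left exactness is preserved by flat pullback and can be tested on $Y_0$. So by smooth descent of quasi-coherent modules, the source and the target of $\Phi$ are the categories of descent data in the corresponding categories for $Y_0,Y_1,Y_2$. Therefore $\Phi$ is an equivalence for $Y$ if it is one for each $Y_k$. This settles first the case of algebraic spaces, where the $Y_k$ are schemes, and then the case of algebraic stacks, where the $Y_k$ are algebraic spaces.

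Section~\ref{sec:prod} uses only \ref{Q1}, \ref{Q3}, \eqref{eq:adj} and Proposition~\ref{lex}. Thus Theorem~\ref{prod} holds for $X$ and $Y$.
\end{proof}

\begin{thebibliography}{Bra20b}

\bibitem[AR94]{AR94} J. Ad\'amek and J. Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Ser. 189, Cambridge University Press, 1994.

\bibitem[BFN10]{BFN10} D. Ben-Zvi, J. Francis and D. Nadler, \emph{Integral transforms and Drinfeld centers in derived algebraic geometry}, J. Amer. Math. Soc. 23 (2010); arXiv:0805.0157.

\bibitem[Bra14]{Bra14} M. Brandenburg, \emph{Tensor categorical foundations of algebraic geometry}, PhD thesis, M\"unster, 2014; arXiv:1410.1716.

\bibitem[Bra20a]{Bra20a} M. Brandenburg, \emph{Localizations of tensor categories and fiber products of schemes}, 2020; arXiv:2002.00383.

\bibitem[Bra20b]{Bra20b} M. Brandenburg, \emph{Bicategorical colimits of tensor categories}, preprint, 2020.

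\bibitem[BC14]{BC14} M. Brandenburg and A. Chirvasitu, \emph{Tensor functors between categories of quasi-coherent sheaves}, J. Algebra 399 (2014); arXiv:1202.5147.

\bibitem[DG13]{DG13} V. Drinfeld and D. Gaitsgory, \emph{On some finiteness questions for algebraic stacks}, Geom. Funct. Anal. 23 (2013); arXiv:1108.5351.

\bibitem[EGAI]{EGAI} A. Grothendieck and J. Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique I}, Grundlehren Math. Wiss. 166, Springer, 1971.

\bibitem[HR19]{HR19} J. Hall and D. Rydh, \emph{Coherent Tannaka duality and algebraicity of Hom-stacks}, Algebra Number Theory 13 (2019); arXiv:1405.7680.

\bibitem[Kel82]{Kel82} G. M. Kelly, \emph{Basic concepts of enriched category theory}, London Math. Soc. Lecture Note Ser. 64, Cambridge University Press, 1982.

\bibitem[LRS18]{LRS18} W. Lowen, J. Ramos Gonz\'alez and B. Shoikhet, \emph{On the tensor product of linear sites and Grothendieck categories}, Int. Math. Res. Not. (2018); arXiv:1607.03608.

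\bibitem[Lur17]{Lur17} J. Lurie, \emph{Higher Algebra}, 2017.

\bibitem[Nym10]{Nym10} A. Nyman, \emph{The Eilenberg--Watts theorem over schemes}, J. Pure Appl. Algebra 214 (2010); arXiv:0902.4886.

\bibitem[Ryd23]{Ryd23} D. Rydh, \emph{Absolute noetherian approximation of algebraic stacks}, preprint, 2023; arXiv:2311.09208.

\bibitem[Sch14]{Sch14} D. Sch\"appi, \emph{Ind-abelian categories and quasi-coherent sheaves}, Math. Proc. Cambridge Philos. Soc. 157 (2014); arXiv:1211.3678.

\bibitem[Sch18]{Sch18} D. Sch\"appi, \emph{Which abelian tensor categories are geometric?}, J. Reine Angew. Math. 734 (2018); arXiv:1312.6358.

\bibitem[Stacks]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Ste23]{Ste23} G. Stefanich, \emph{Tannaka duality and $1$-affineness}, preprint, 2023; arXiv:2311.04515.

\end{thebibliography}

\end{document}
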